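\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}

\title[The fractional concave-convex problem by iteration]{The concave-convex problem for the fractional Laplacian by Picard iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence and multiplicity theorems of Br\"andle, Colorado and de Pablo for the spectral fractional Laplacian with a concave-convex reaction. The minimal, the extremal and the second solution all come from one iteration, in the full range of parameters. No regularity theory, linearization or minimax theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sect-intro}

Since the work of Ambrosetti, Brezis and Cerami~\cite{ABC} on the equation $-\Delta u=\lambda u^q+u^p$, the competition between a concave and a convex power has been studied for many diffusion operators. This note concerns the nonlocal problem
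\begin{equation}\tag{$P_\lambda$}
\left\{
\begin{array}{rcl@{\qquad}l}
(-\Delta)^{\alpha/2}u&=&\lambda u^q+u^p,\qquad u>0&\mbox{in }\Omega,\\
u&=&0&\mbox{on }\partial\Omega.
\end{array}
\right.
\end{equation}
Here $\Omega\subset\mathbb{R}^N$ is a smooth bounded domain, the operator is the spectral power of the Dirichlet Laplacian, and
$$
0<\alpha<2,\qquad N>\alpha,\qquad 0<q<1<p<\frac{N+\alpha}{N-\alpha},\qquad\lambda>0.
$$
Solutions are understood in the energy sense, see Section~\ref{sect-spectral}.

We reprove the following results of Br\"andle, Colorado and de Pablo \cite[Theorems 1.1--1.3]{BCP}. The first is their main theorem.

\begin{thm}\label{thm:main}
There is a number $0<\Lambda<\infty$ with the following properties.
\begin{itemize}
\item[{\rm 1.}] For $0<\lambda<\Lambda$, problem $(P_\lambda)$ has a minimal solution $u_\lambda$, and $u_\lambda$ is strictly increasing in $\lambda$.
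\item[{\rm 2.}] Problem $(P_\Lambda)$ has a solution, and indeed a minimal one.
\item[{\rm 3.}] For $\lambda>\Lambda$, problem $(P_\lambda)$ has no solution.
\end{itemize}
\end{thm}

Below the threshold the minimal solution is never the only one.

\begin{thm}\label{thm:two}
If $0<\lambda<\Lambda$, then $(P_\lambda)$ has a solution different from $u_\lambda$.
\end{thm}

The other solutions cannot be small. Let $\mu$ be the first eigenvalue of $(-\Delta)^{\alpha/2}$.

\begin{thm}\label{thm:small}
If $u$ solves $(P_\lambda)$ and $p\|u\|_\infty^{p-1}<(1-q)\mu$, then $u=u_\lambda$.
\end{thm}

The proofs in~\cite{BCP} carry the scheme of~\cite{ABC} to the Caffarelli--Silvestre extension. Solutions for small $\lambda$ are found variationally, and minimal solutions come from an auxiliary sublinear problem and a comparison principle. The value $\Lambda$ is reached through the stability of the linearized equation. For multiplicity, a minimizer of the energy on an order interval is shown to be a local minimizer in the energy space, by a truncation argument of Alama~\cite{Alama}, and the Mountain Pass Theorem~\cite{AR} is then applied. The later treatments of related nonlocal problems that we know keep this structure, using either Alama's argument, as in~\cite{ADV}, or a Sobolev versus H\"older theorem in the spirit of~\cite{BN}, as in~\cite{BCSS,DP}. Fibering maps give a short proof of multiplicity for the Laplacian~\cite{BW}, but for small $\lambda$.

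Our proof studies only the orbits of the map
$$
v\longmapsto(-\Delta)^{-\alpha/2}(\lambda v^q+v^p),
$$
which preserves order and lowers the energy. The orbit of an explicit multiple of the first eigenfunction increases to $u_\lambda$. Hence $u_\lambda$ has negative energy for free, and this shows both that $\Lambda$ is finite and that it is attained. The second solution is found by varying $t\ge1$ in the initial datum $tu_\lambda$. The concave term is controlled by a single estimate, Lemma~\ref{lem:key}, which replaces the comparison principle, the local minimality argument and the eigenvalue analysis behind Theorem~\ref{thm:small}. Besides textbook real and functional analysis, we use only the classical facts on the Dirichlet Laplacian listed in Section~\ref{sect-spectral}.

The ingredients have precedents. Monotone iteration is classical~\cite{Amann}, and the use of negative energy to reach $\Lambda$ comes from~\cite{ABC}. Lemma~\ref{lem:key} is an instance of Schur's test~\cite{Schur}. It is a dual form of the Picone inequality used in~\cite{BCP}, and its corollary is a case of the Brezis--Kamin comparison principle~\cite{BK}. The descent inequality~\eqref{eq:descent} is the basic estimate for minimizing a difference of convex functions~\cite{PL}; see~\cite{AHW} for energy-decreasing iterations in semilinear problems. Closest to our proof of Theorem~\ref{thm:two} are the methods that find solutions on the boundary of a domain of attraction, for a descending flow~\cite{LS} or a parabolic equation~\cite{Q}, and the invariant neighbourhoods of cones generated by strict sub- and supersolutions in~\cite{CMT,BNT}. What we add is the observation that for $(P_\lambda)$ the plain iteration does all this work, and that the invariant neighbourhood follows in a few lines, for every $\lambda<\Lambda$, from Lemma~\ref{lem:key} and the convexity of~$s^p$.

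Section~\ref{sect-bounded} contains the linear theory and the estimate for the concave term. In Section~\ref{sect-nonlinear} we introduce the iteration and prove Theorems~\ref{thm:main}--\ref{thm:small}. The regularity results of~\cite{BCP}, and the uniform $L^\infty$-bound obtained there for $\alpha\ge1$, are neither used nor reproved.

\section{The fractional Laplacian and its inverse}\label{sect-bounded}

\subsection{Spectral setting}\label{sect-spectral}

Inequalities between functions hold almost everywhere, integrals are over $\Omega$ unless otherwise indicated, and $\|\cdot\|_s$ is the norm of $L^s=L^s(\Omega)$.

We recall two facts about the Dirichlet Laplacian, see~\cite{Davies}. First, $L^2$ has an orthonormal basis of eigenfunctions $\varphi_j$, with eigenvalues $0<\rho_1\le\rho_2\le\dots\to\infty$, and $\varphi_1$ is positive and bounded. Second, $e^{t\Delta}$ has a symmetric kernel satisfying
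\begin{equation}\label{eq:heat}
0\le k_t(x,y)\le(4\pi t)^{-N/2}e^{-|x-y|^2/4t}.
\end{equation}
Thus $\mu=\rho_1^{\alpha/2}$. The energy space is the Hilbert space
$$
H=H_0^{\alpha/2}(\Omega)=\Big\{u=\sum a_j\varphi_j\ :\ \|u\|^2:=\sum\rho_j^{\alpha/2}a_j^2<\infty\Big\},
$$
with scalar product $\langle\cdot,\cdot\rangle$. We write $K=\{u\in H:u\ge0\}$. A \emph{solution} of $(P_\lambda)$ is a function $u\in H$ such that $u>0$ and
\begin{equation}\label{eq:weak}
\langle u,\zeta\rangle=\int(\lambda u^q+u^p)\zeta\qquad\mbox{for all }\zeta\in H.
\end{equation}
It is \emph{minimal} if it lies below every solution.

\begin{obs}
These are the energy solutions of~\cite{BCP}. They are defined there through the $\alpha$-harmonic extension $w$ of $u$ to $\Omega\times(0,\infty)$, which satisfies $\iint y^{1-\alpha}\nabla w\cdot\nabla z=\kappa_\alpha\langle u,z(\cdot,0)\rangle$ for every test function $z$, with $\kappa_\alpha$ a normalizing constant; see~\cite{CT,ST}. The extension plays no role below.
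\end{obs}

\subsection{The linear problem}

Put $r=(p+1)/p$. The next lemma is standard.

\begin{lemma}\label{lem:green}
The space $H$ embeds compactly in $L^{p+1}$. The identity
\begin{equation}\label{eq:G}
\langle Gg,\zeta\rangle=\int g\zeta\qquad\mbox{for all }\zeta\in H
\end{equation}
defines a compact operator $G:L^r\to H$, and $Gg(x)=\int k(x,y)g(y)\,dy$ with a symmetric kernel $k\ge0$.
\end{lemma}

\begin{proof}
For $g\in L^2$, expansion in eigenfunctions shows that~\eqref{eq:G} is solved by
$$
Gg=\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}e^{t\Delta}g\,dt.
$$
By~\eqref{eq:heat} this operator has a symmetric kernel with $0\le k(x,y)\le C|x-y|^{\alpha-N}$. Fix $p+1<s<\frac{2N}{N-\alpha}$. Since $|x|^{\alpha-N}\in L^{s/2}_{\rm loc}(\mathbb{R}^N)$, Young's inequality shows that $k$ defines a bounded operator from $L^{s'}$ to $L^s$. Hence, for $g\in L^2$ and $\zeta\in H$,
$$
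\Big|\int g\zeta\Big|\le\|Gg\|\,\|\zeta\|=\Big(\int g\,Gg\Big)^{1/2}\|\zeta\|\le C\|g\|_{s'}\|\zeta\|,
$$
so $H$ embeds in $L^s$. The embedding in $L^2$ is compact because $\rho_j\to\infty$, and by interpolation so is the embedding in $L^{p+1}$. The operator $G:L^r\to H$ is the adjoint of the latter, hence compact. The kernel formula extends to $L^r$ by density.
\end{proof}

\subsection{An estimate for the concave term}

Although $s^q$ is not Lipschitz at the origin, the map $v\mapsto\lambda G(v^q)$ contracts positive increments at any of its positive supersolutions.

\begin{lemma}\label{lem:key}
Let $u\in K$ satisfy $u>0$ and $u\ge\lambda G(u^q)$. If $h\in K$ and $g$ is a measurable function with $0\le g\le\lambda\big((u+h)^q-u^q\big)$, then
$$
\|Gg\|\le q\|h\|.
$$
\end{lemma}

\begin{proof}
Note that $g\in L^r$. Put $\sigma=\lambda u^q$. Then $G\sigma\le u$, and $g\le q\sigma h/u$ by concavity. Integrating the inequality
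$$
2g(x)g(y)\le g(x)^2\frac{\sigma(y)}{\sigma(x)}+g(y)^2\frac{\sigma(x)}{\sigma(y)}
$$
against the symmetric kernel $k\ge0$, we get
$$
\|Gg\|^2=\int g\,Gg\le\int g^2\,\frac{G\sigma}{\sigma}\le q\int gh=q\langle Gg,h\rangle\le q\|Gg\|\,\|h\|.
$$
The lemma follows.
\end{proof}

Now define
$$
\psi_\lambda=\Big(\frac\lambda\mu\Big)^{\frac1{1-q}}\frac{\varphi_1}{\|\varphi_1\|_\infty}.
$$
The constant is chosen so that
\begin{equation}\label{eq:psi}
\mu\psi_\lambda\le\lambda\psi_\lambda^q,\qquad\mbox{and therefore}\qquad\psi_\lambda=\mu G\psi_\lambda\le\lambda G(\psi_\lambda^q).
\end{equation}

\begin{corol}\label{cor:lower}
Every $u$ as in Lemma~\ref{lem:key} satisfies $u\ge\psi_\lambda$.
\end{corol}

\begin{proof}
Let $g=\lambda(\psi_\lambda^q-u^q)_+$ and $h=Gg\in K$. By~\eqref{eq:psi}, $\psi_\lambda\le\lambda G(u^q)+Gg\le u+h$. Thus $g\le\lambda((u+h)^q-u^q)$, and Lemma~\ref{lem:key} gives $\|h\|\le q\|h\|$. So $h=0$ and $\psi_\lambda\le u$.
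\end{proof}

\section{The nonlinear problem}\label{sect-nonlinear}

\subsection{The iteration}

Let $f_\lambda(s)=\lambda s^q+s^p$ and $F_\lambda(s)=\int_0^sf_\lambda$. For $v\in K$ set
$$
T_\lambda v=Gf_\lambda(v),\qquad J_\lambda(v)=\frac12\|v\|^2-\int F_\lambda(v).
$$
We drop the subscript when $\lambda$ is fixed. The maps $v\mapsto v^q$ and $v\mapsto v^p$ are continuous from the positive cone of $L^{p+1}$ to $L^r$. Hence, by Lemma~\ref{lem:green}, $T_\lambda v\in K$ depends continuously on $(\lambda,v)$, and $J$ is continuous. Moreover, $T$ preserves order, sends bounded subsets of $K$ to relatively compact ones, and satisfies
\begin{equation}\label{eq:growth}
\|T_\lambda v\|\le C_0\big(\lambda\|v\|^q+\|v\|^p\big),
\end{equation}
with $C_0$ independent of $\lambda$. By~\eqref{eq:weak} and~\eqref{eq:G}, the solutions of $(P_\lambda)$ are exactly the positive fixed points of $T$. We call $\{T^nv\}_{n\ge0}$ the \emph{orbit} of $v$.

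\begin{lemma}\label{lem:orbit}
Let $v\in K$ and $v_n=T^nv$. Suppose that $\{J(v_n)\}$ is bounded below, as is the case if the orbit is bounded in $L^{p+1}$. Then a subsequence of $\{v_n\}$ converges in $H$ to a fixed point $w$ of $T$, and $J(w)\le J(v_n)$ for every $n$.
\end{lemma}

\begin{proof}
Since $F$ is convex,
$$
\int\big(F(v_{n+1})-F(v_n)\big)\ge\int f(v_n)(v_{n+1}-v_n)=\langle v_{n+1},v_{n+1}-v_n\rangle,
$$
which is the same as
\begin{equation}\label{eq:descent}
J(v_{n+1})\le J(v_n)-\frac12\|v_{n+1}-v_n\|^2.
\end{equation}
So $J(v_n)$ is nonincreasing and $\|v_{n+1}-v_n\|\to0$. Using $\langle v_{n+1},v_n\rangle=\int f(v_n)v_n$, we obtain, as for Palais--Smale sequences,
\begin{align*}
\frac{p-1}2\|v_n\|^2&=(p+1)J(v_n)+\langle v_{n+1}-v_n,v_n\rangle+\lambda\,\frac{p-q}{q+1}\int v_n^{q+1}\\
&\le C\big(1+\|v_n\|+\|v_n\|^{q+1}\big).
\end{align*}
As $q<1$, the orbit is bounded in $H$, and as $v_{n+1}=Tv_n$, it is relatively compact. Any limit point $w$ satisfies $Tw=w$, because $Tv_n-v_n\to0$, and $J(w)=\inf_nJ(v_n)$.
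\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We divide the proof into two lemmas. By a \emph{supersolution} of $(P_\lambda)$ we mean a function $V\in K$ with $V>0$ and $T_\lambda V\le V$.

\begin{lemma}\label{lem:minimal}
Suppose that $(P_\lambda)$ has a supersolution, or that the orbit of $\psi_\lambda$ is bounded in $L^{p+1}$. Then $(P_\lambda)$ has a solution $u_\lambda$ that lies below every supersolution, and so is minimal. Moreover, $T_\lambda^n\psi_\lambda\le u_\lambda$ for all $n\ge0$, and $J_\lambda(u_\lambda)<0$.
\end{lemma}

\begin{proof}
Any supersolution $V$ satisfies $V\ge\psi_\lambda$ by Corollary~\ref{cor:lower}, and then $V\ge T^n\psi_\lambda$ for all $n$. So in either case the orbit of $\psi_\lambda$ is bounded in $L^{p+1}$. It is nondecreasing, because $T\psi_\lambda\ge\psi_\lambda$ by~\eqref{eq:psi}. The fixed point $u_\lambda$ given by Lemma~\ref{lem:orbit} therefore lies above the whole orbit and below every supersolution. In particular it is positive. Finally, $\|\psi_\lambda\|^2=\mu\int\psi_\lambda^2\le\lambda\int\psi_\lambda^{q+1}$ by~\eqref{eq:psi}, whence
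\[
J(u_\lambda)\le J(\psi_\lambda)\le\lambda\Big(\frac12-\frac1{q+1}\Big)\int\psi_\lambda^{q+1}<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:interval}
The set $S=\{\lambda>0:(P_\lambda)\mbox{ has a solution}\}$ equals $(0,\Lambda]$ for some $0<\Lambda<\infty$. If $0<\lambda<\nu\le\Lambda$, then $u_\lambda<u_\nu$.
\end{lemma}

\begin{proof}
Fix $R>0$ with $C_0R^{p-1}\le1/2$. For small $\lambda$ the set $\{v\in K:\|v\|\le R\}$ contains $\psi_\lambda$, and by~\eqref{eq:growth} it is invariant under $T_\lambda$. So $S\ne\emptyset$, by Lemma~\ref{lem:minimal}.

Let $\nu\in S$ and $0<\lambda<\nu$. Put $\theta=(\lambda/\nu)^{1/(1-q)}<1$ and $V=\theta u_\nu$. Then
\begin{equation}\label{eq:V}
V=G\big(\lambda V^q+\theta^{1-p}V^p\big)\ge T_\lambda V.
\end{equation}
By Lemma~\ref{lem:minimal}, $\lambda\in S$ and $u_\lambda\le V<u_\nu$.

For $\lambda\in S$, taking $\zeta=u_\lambda$ in~\eqref{eq:weak} gives
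$$
0>2J_\lambda(u_\lambda)=\frac{p-1}{p+1}\int u_\lambda^{p+1}-\lambda\,\frac{1-q}{1+q}\int u_\lambda^{q+1}.
$$
Together with H\"older's inequality and $u_\lambda\ge\psi_\lambda$, this yields
\begin{equation}\label{eq:bounds}
c\,\lambda^{\frac1{1-q}}\le\|u_\lambda\|_{p+1}\le C\lambda^{\frac1{p-q}},
\end{equation}
with $c,C>0$ independent of $\lambda$. Since $\frac1{1-q}>\frac1{p-q}$, the number $\Lambda=\sup S$ is finite.

Lastly, $\|T_\lambda^n\psi_\lambda\|_{p+1}\le\|u_\lambda\|_{p+1}\le C\Lambda^{1/(p-q)}$ for all $n$ and all $\lambda<\Lambda$, by~\eqref{eq:bounds}. Letting $\lambda\nearrow\Lambda$ with $n$ fixed, we get the same bound for $T_\Lambda^n\psi_\Lambda$. Hence $\Lambda\in S$, by Lemma~\ref{lem:minimal}.
\end{proof}

All three statements of Theorem~\ref{thm:main} are contained in these two lemmas.

\subsection{Proof of Theorem~\ref{thm:two}}

Fix $0<\lambda<\Lambda$. We first show that orbits starting slightly above $u_\lambda$ cannot escape. The spare factor $\theta^{1-p}>1$ in~\eqref{eq:V} is exactly what is needed to absorb the convex term.

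\begin{lemma}\label{lem:trap}
There is $\delta>0$ such that the orbit of $u_\lambda+h$ is bounded in $L^{p+1}$ whenever $h\in K$ and $\|h\|\le\delta$.
\end{lemma}

\begin{proof}
Take $\theta$ and $V$ as in~\eqref{eq:V}, with $\nu=\Lambda$. For $h\in K$, convexity gives
$$
(V+h)^p\le\theta^{1-p}V^p+(1-\theta)^{1-p}h^p.
$$
By the identity in~\eqref{eq:V}, it follows that $T(V+h)\le V+\Phi(h)$, where
$$
\Phi(h)=\lambda G\big((V+h)^q-V^q\big)+(1-\theta)^{1-p}G(h^p)\in K.
$$
Since $V\ge\lambda G(V^q)$, Lemmas~\ref{lem:key} and~\ref{lem:green} give $\|\Phi(h)\|\le q\|h\|+C_1\|h\|^p$. Choose $\delta$ with $C_1\delta^{p-1}=1-q$. Then $\Phi$ maps $\{h\in K:\|h\|\le\delta\}$ into itself. For $h$ in this set, induction starting from $u_\lambda\le V$ shows that
$$
0\le T^n(u_\lambda+h)\le V+\Phi^n(h)\qquad\mbox{for all }n\ge0,
$$
and the right-hand side is bounded in $L^{p+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
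Suppose that $u_\lambda$ is the only solution. For $t\ge1$ let $v_n(t)=T^n(tu_\lambda)$. Each $v_n(t)$ is continuous in $t$ and lies above $u_\lambda$. A fixed point obtained from one of these orbits by Lemma~\ref{lem:orbit} is therefore positive, and so equals $u_\lambda$. Consider
$$
D=\{t\ge1:\ J(v_n(t))<J(u_\lambda)\mbox{ for some }n\ge0\}.
$$
This set is open in $[1,\infty)$ and does not contain $1$. It is nonempty, because $J(tu_\lambda)\to-\infty$ as $t\to\infty$. Consequently $\tau=\inf D$ does not belong to $D$.

Thus $J(v_n(\tau))\ge J(u_\lambda)$ for all $n$, and by Lemma~\ref{lem:orbit} a subsequence of $\{v_n(\tau)\}$ converges to $u_\lambda$. Pick $m$ with $\|v_m(\tau)-u_\lambda\|<\delta$, and then $t\in D$ so close to $\tau$ that $\|v_m(t)-u_\lambda\|<\delta$. By Lemma~\ref{lem:trap}, with $h=v_m(t)-u_\lambda$, the orbit $\{v_n(t)\}$ is bounded in $L^{p+1}$. Lemma~\ref{lem:orbit} now gives $J(u_\lambda)\le J(v_n(t))$ for every $n$, which contradicts $t\in D$.
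\end{proof}

\subsection{Proof of Theorem~\ref{thm:small} and a final remark}

Let $u$ be a solution with $A=\|u\|_\infty<\infty$, and put $h=u-u_\lambda\in K$. Then
$$
h=\lambda G\big((u_\lambda+h)^q-u_\lambda^q\big)+G(u^p-u_\lambda^p),\qquad0\le u^p-u_\lambda^p\le pA^{p-1}h.
$$
We estimate the first term by Lemma~\ref{lem:key}. For the second we use $\|Gg\|\le\mu^{-1/2}\|g\|_2$ and $\|h\|_2\le\mu^{-1/2}\|h\|$, both read off from the eigenfunction expansion. The result is
$$
\|h\|\le\big(q+pA^{p-1}/\mu\big)\|h\|.
$$
If $pA^{p-1}<(1-q)\mu$, this forces $h=0$.\qed

\begin{obs}
Neither the smoothness of $\partial\Omega$ nor the strict inequality $\alpha<2$ was used. With solutions defined by~\eqref{eq:weak}, the three theorems hold in every bounded domain, and also for $\alpha=2$, $N\ge3$, which is the subcritical case of the problem in~\cite{ABC}.
\end{obs}

\end{document}
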